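# Short proofs of the Coulter–Do theorems on real Grassmannians and $bt$-monotone Hurwitz numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of all parts of the two main theorems of Coulter and Do. The Weingarten calculus for real Grassmannians follows from one identity between Gram matrices. The Virasoro constraints for $bt$-monotone Hurwitz numbers follow by conjugating the parameter $t$ to zero and applying the Poincaré lemma. The only results quoted in these proofs are three textbook properties of Jack functions.

## 1. Statements and previous work

Theorems A and B below are the two theorems in the introduction of [CD].

### Pair partitions

Let $\mathcal P_k$ be the set of partitions of $\{1,\dots,2k\}$ into pairs, with its natural $S_{2k}$-action, and let $\mathfrak e_k=(1\,2|\cdots|2k-1\ 2k)$. The pairs of $\mathfrak m\in\mathcal P_k$ and of $\mathfrak e_k$ form a graph $\Gamma(\mathfrak m)$. It is a union of cycles of lengths $2\mu_1,\dots,2\mu_n$, and $\mu$ is the *type* of $\mathfrak m$. Give the vertices *charges* $\pm$ that alternate around each cycle, with the largest vertex of each cycle positive.

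For $1\le i\le 2k-2$ put $\mathfrak m^i=(i\ \ 2k-1)\,\mathfrak m$. For $\mathfrak n\in\mathcal P_{k-1}$, let $\mathfrak n^\uparrow$ be $\mathfrak n$ with the pair $\{2k-1,2k\}$ added. For a function $f$ on pair partitions, put $f^\circ(\mathfrak n^\uparrow)=f(\mathfrak n)$, and $f^\circ(\mathfrak m)=0$ if $\{2k-1,2k\}\notin\mathfrak m$. Thus $f^\circ(\mathfrak m^i)=0$ unless $\{i,2k\}\in\mathfrak m$.

A *monotone factorisation* $\tau$ of $\mathfrak m$, of length $|\tau|=r$, is a sequence of transpositions $\tau_s=(u_s\ v_s)$ with $u_s<v_s$ such that
$$v_1\le\dots\le v_r\ \text{ are odd},\qquad \tau_1\cdots\tau_r\,\mathfrak m=\mathfrak e_k .$$

- $\operatorname{hive}(\tau)$ is the number of distinct $v_s$.
- $\operatorname{flip}(\tau)$ is the number of $s$ for which $u_s$ and $v_s$ have opposite charges in $\Gamma(\tau_{s+1}\cdots\tau_r\,\mathfrak m)$.
- $\tau$ is *connected* if the $\tau_s$ and $\iota=(1\,2)\cdots(2k-1\ 2k)$ generate a transitive group.

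### The Grassmannian

Let $A$ be a Haar-distributed orthogonal projection of rank $M$ in $\mathbb R^N$, where $0<M<N$. As in [CD], assume $k\le N$. For $\mathbf i\in\{1,\dots,N\}^{2k}$ put
$$T(\mathbf i)=\mathbb E\,[A_{i_1i_2}\cdots A_{i_{2k-1}i_{2k}}].$$
Let $\Delta_{\mathfrak m}(\mathbf i)$ be $1$ if $\mathbf i$ is constant on each pair of $\mathfrak m$, and $0$ otherwise. Choose $\mathbf i_{\mathfrak m}$ constant on each pair of $\mathfrak m$, with different values on different pairs, and set $\mathrm{Wg}(\mathfrak m)=T(\mathbf i_{\mathfrak m})$.

The Jucys–Murphy elements are $X_j=\sum_{i<j}(i\ j)$. They commute, because $X_j$ commutes with $S_{j-1}$.

**Theorem A.**

1. $T=\sum_{\mathfrak m}\mathrm{Wg}(\mathfrak m)\,\Delta_{\mathfrak m}$.
2. For $k\ge1$,
$$\mathrm{Wg}(\mathfrak m)=-\frac1N\sum_{i=1}^{2k-2}\mathrm{Wg}(\mathfrak m^i)+\frac MN\mathrm{Wg}^\circ(\mathfrak m)+\frac1N\sum_{i=1}^{2k-2}\mathrm{Wg}^\circ(\mathfrak m^i).$$
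3. With $t=1-N/M$ and $\tau$ running over the monotone factorisations of $\mathfrak m$, there is the large $N$ expansion
$$\mathrm{Wg}(\mathfrak m)=(1-t)^{-k}\sum_\tau t^{\operatorname{hive}(\tau)}(-1/N)^{|\tau|}.$$
4. $\displaystyle\sum_{\mathfrak m}\mathrm{Wg}(\mathfrak m)\,\mathfrak m=\prod_{j=1}^k\frac{M+X_{2j-1}}{N+X_{2j-1}}\,\mathfrak e_k$.

### The $bt$-monotone Hurwitz numbers

Put $\alpha=1+b$, $\partial_i=\partial/\partial p_i$ and $\deg p_i=i$. The box in row $i$ and column $j$ of a Young diagram has content $c(\square)=\alpha(j-1)-(i-1)$. The Jack functions $J_\lambda$ form a homogeneous basis of $\mathbb Q(b)[p_1,p_2,\dots]$. Their squared norms are $j_\lambda=\mathrm{hook}_b(\lambda)\,\mathrm{hook}'_b(\lambda)$. We use three classical facts [S], [Mac, Ch. VI].

**(J1)** $DJ_\lambda=\big(\sum_{\square\in\lambda}c(\square)\big)J_\lambda$, where
$$2D=\alpha\sum_{i,j\ge1} ij\,p_{i+j}\partial_i\partial_j+\sum_{i,j\ge1}(i+j)p_ip_j\partial_{i+j}+b\sum_{i\ge1} i(i-1)p_i\partial_i .$$

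**(J2)** $p_1J_\mu$ is a linear combination of those $J_\lambda$ for which $\lambda$ is $\mu$ plus one box. The coefficients will not be needed.

**(J3)** $\sum_\lambda x^{|\lambda|}J_\lambda/j_\lambda=e^{xp_1/\alpha}$.

Write $x=z/\hbar$ and define a power series in $x$ and $\hbar$ by
$$Z=\sum_\lambda x^{|\lambda|}w_\lambda\frac{J_\lambda}{j_\lambda},\qquad w_\lambda=\prod_{\square\in\lambda}\frac{1+(t-1)\hbar c(\square)}{1-\hbar c(\square)} .$$
The numbers $H_{g,n}$, with $2g$ an integer, are the symmetric coefficients in
$$\log Z=\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!\,\alpha^n}\sum_{\mu_1,\dots,\mu_n\ge1}z^{|\mu|}H_{g,n}(\mu)\,p_{\mu_1}\cdots p_{\mu_n}.$$

**Theorem B.**

1. $L_mZ=0$ for all $m\ge1$, where
$$L_m=\frac{m\partial_m}{\hbar}-\alpha\sum_{i+j=m}ij\,\partial_i\partial_j-\sum_{i\ge1}(i+m)p_i\partial_{i+m}-bm(m-1)\partial_m-x(t-1)(m-1)\partial_{m-1}-\frac{x\,\delta_{m1}}{\alpha\hbar}.$$
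The series $Z$ is the only solution $\sum_k x^k\Phi_k$ with $\Phi_0=1$ and $\Phi_k$ homogeneous of degree $k$. Moreover $[L_m,L_n]=(n-m)L_{m+n}$.
2. Put $S=\{2,\dots,n\}$. Apart from the initial value $H_{0,1}(1)=1$,
$$\begin{aligned}\mu_1H_{g,n}(\mu)={}&\alpha\sum_{s\in S}(\mu_1+\mu_s)H_{g,n-1}(\mu_1+\mu_s,\mu_{S\setminus s})\\
&+\sum_{i+j=\mu_1}ij\Big[H_{g-1,n+1}(i,j,\mu_S)+\sum_{\substack{g_1+g_2=g\\ I\sqcup I'=S}}H_{g_1,|I|+1}(i,\mu_I)H_{g_2,|I'|+1}(j,\mu_{I'})\Big]\\
&+b\mu_1(\mu_1-1)H_{g-\frac12,n}(\mu)+(t-1)(\mu_1-1)H_{g,n}(\mu_1-1,\mu_S).\end{aligned}$$
3. For every $\mathfrak m$ of type $\mu$,
$$\mu_1\cdots\mu_n\,H_{g,n}(\mu)=\sum_\tau b^{\operatorname{flip}(\tau)}t^{\operatorname{hive}(\tau)},$$
summed over the connected monotone factorisations of $\mathfrak m$ of length $|\mu|+2g-2+n$.

The commutator is printed in [CD] with the factor $m-n$, which is the relation for the operators $-L_m$. The sign above can be checked at $x=0$, where $[L_1,L_2]\,p_3=3/\hbar-6b=L_3\,p_3$.

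### Previous proofs

The only previous proof of Theorem A that I know is in [CD]. It imports the Weingarten calculus of $O(N)$ from [CŚ] to prove A1. It then derives A2 by a two-case index computation, and obtains A3 by counting paths in a graph with three kinds of edges.

For B1, [CD] imports the equation $\sum_m p_mL_mZ=0$ from Chidambaram, Dołęga and Osuga [CDO]. Their derivation uses the spectrum of the Nazarov–Sklyanin operators and Kerov's co-transition measure. The constraints are then separated by an induction on the commutators $[\sum_n p_nL_n,\,p_mL_m]$, adapted from Bonzom, Chapuy and Dołęga [BCD]; see also [BN]. Part B3 goes through two further Weingarten graphs.

There are other routes to the constraints. They are obtained in [CDO], for all rational weights, from Whittaker vectors of $\mathcal W$-algebras. In finitely many variables they are a confluent form of the differential system that Kaneko [K] studied with Selberg integrals. The most elementary proof I know is that of [BCD], for $t=1$. It uses the Pieri rule, two explicit power-sum coefficients of $J_\lambda$, and the commutator induction.

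### What is new

The contribution is in the proofs.

- **Theorem A** is proved in the opposite order. Part A4 comes directly from $\operatorname{tr}A^r=M$, and A2 and A3 are read off from it. No Weingarten function of $O(N)$, two-case computation or path counting is needed.
- **B1** keeps the outline "sum, then separate" of [BCD], but each step becomes a few lines. The sum $\sum_m p_mL_m$ is conjugate to its value at $t=0$, where $Z$ is an exponential. Separation is the fact that a closed polynomial 1-form killed by the Euler field is zero. No value of a Pieri coefficient, higher Hamiltonian or integral is used.
- **B3** comes from deleting the last transposition of a factorisation, without auxiliary graphs or Weingarten functions.

Several ingredients are known, and are reproved here. Identity (2) is due to Zinn-Justin [ZJ] and Matsumoto [Mat]. Moments of invariant matrices are expressed through traces in [CMS]. Commutators with $D$ and conjugation by content products are familiar devices [BCD, CS, MMMP]. Step 1 of §3 is the standard free-boson calculation, and the cut/flip/join count in §4 is the one in [CD].

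Sections 2–4 contain the complete proofs. Section 5 is an optional second derivation of the constraints.

## 2. Proof of Theorem A

**Part 1.** The tensors $T$ and $\Delta_{\mathfrak m}$ are $O(N)$-invariant, and hence so is
$$U=T-\sum_{\mathfrak m}\mathrm{Wg}(\mathfrak m)\Delta_{\mathfrak m}.$$
We have $\Delta_{\mathfrak n}(\mathbf i_{\mathfrak m})=\delta_{\mathfrak m\mathfrak n}$. So, by invariance under permutation matrices, $U(\mathbf i)=0$ if each value in $\mathbf i$ occurs exactly twice. By invariance under sign changes, $U(\mathbf i)=0$ if some value occurs an odd number of times.

In any other $\mathbf i$, some value $a$ occurs at least four times, and some value $a'$ is unused because $k\le N$. Change one $a$ to $a'$ to get $\mathbf i'$. Invariance under the infinitesimal rotation of the $(a,a')$-plane, evaluated at $\mathbf i'$, gives
$$U(\mathbf i)=\sum U(\mathbf i''),$$
where $\mathbf i''$ runs over the ways to change one more $a$ in $\mathbf i'$ to $a'$. Each $\mathbf i''$ has more distinct values than $\mathbf i$. Downward induction on that number gives $U=0$.

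**Part 4.** Let $\ell(\mathfrak m,\mathfrak n)$ be the number of cycles formed by the pairs of $\mathfrak m$ and $\mathfrak n$. In $\mathbb C[\mathcal P_k]$ define
$$G_u\mathfrak n=\sum_{\mathfrak m}u^{\ell(\mathfrak m,\mathfrak n)}\mathfrak m,\qquad W_k=\sum_{\mathfrak m}\mathrm{Wg}(\mathfrak m)\,\mathfrak m .$$
The operator $G_u$ commutes with $S_{2k}$. The operator $G_N$ is the Gram matrix of the linearly independent tensors $\Delta_{\mathfrak m}$, so it is invertible.

If $\mathfrak m$ has type $\mu$, then, since $A$ is a symmetric idempotent of rank $M$,
$$\langle\Delta_{\mathfrak m},T\rangle=\mathbb E\prod_s\operatorname{tr}A^{\mu_s}=M^{\ell(\mathfrak m,\mathfrak e_k)}.$$
By Part 1, this says
$$G_NW_k=G_M\mathfrak e_k.\tag{1}$$

Every element of $\mathcal P_k$ is uniquely of the form $\mathfrak n^\uparrow$ or $(i\ \ 2k-1)\,\mathfrak n^\uparrow$, where $i\le 2k-2$ is the partner of $2k$. The first form adds a cycle to $\Gamma(\mathfrak n)$, and the second lengthens a cycle. Hence $G_u\mathfrak e_k=(u+X_{2k-1})(G_u\mathfrak e_{k-1})^\uparrow$, and by induction
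$$G_u\mathfrak e_k=\Pi_u\mathfrak e_k,\qquad \Pi_u=\prod_{j=1}^k(u+X_{2j-1}).\tag{2}$$

Both $G_u$ and $\Pi_u$ commute with every $X_j$, so they agree on $V=\mathbb C[X_1,X_3,\dots,X_{2k-1}]\,\mathfrak e_k$. In particular, $\Pi_N$ and all its factors are invertible on $V$. Now (1) gives $W_k=\Pi_N^{-1}\Pi_M\mathfrak e_k$, which is Part 4.

**Part 2.** By Part 4,
$$(N+X_{2k-1})W_k=(M+X_{2k-1})W_{k-1}^\uparrow .$$
Take the coefficient of $\mathfrak m$.

**Part 3.** We have $\|X_{2j-1}\|\le2j-2$. So for $N>2k-2$, each factor in Part 4 has the convergent expansion
$$\frac{M+X}{N+X}=\frac1{1-t}\Big(1+t\sum_{r\ge1}(-X/N)^r\Big).$$
Multiply out, with $j$ decreasing from left to right. Each sequence of transpositions with odd $v_1\le\dots\le v_r$ occurs once, and contributes
$$(1-t)^{-k}\,t^{\operatorname{hive}(\tau)}(-1/N)^r\,\tau_r\cdots\tau_1\mathfrak e_k .$$
Take the coefficient of $\mathfrak m$. ∎

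## 3. Proof of B1

For $i\ge1$ put $a_i=\alpha i\,\partial_i$ and $a_{-i}=p_i/2$, and put $a_0=0$. The rescaled operators $K_m=\alpha\hbar L_m$ are
$$K_m=B_m-\hbar Q_m,\qquad Q_m=\sum_{i\in\mathbb Z}a_ia_{m-i},$$
$$B_m=\big(1-b\hbar(m-1)\big)a_m-x\hbar(t-1)a_{m-1}-x\delta_{m1}.$$

**Step 1: commutators.** From $[a_i,a_j]=\frac\alpha2\, i\,\delta_{i+j,0}$ we get $[a_i,Q_n]=\alpha i\,a_{i+n}$. Therefore
$$[Q_m,Q_n]=\alpha\sum_{i\in\mathbb Z}\big((i-n)+(m-i)\big)a_ia_{m+n-i}=\alpha(m-n)Q_{m+n}.$$
Since $m+n>0$, the two factors in each term commute and the sums are finite on any polynomial. Using $m(m-1)-n(n-1)=(m-n)(m+n-1)$, we also get
$$[B_m,Q_n]-[B_n,Q_m]=\alpha(m-n)B_{m+n}.$$
The $B_m$ commute with each other, so
$$[K_m,K_n]=\alpha\hbar(n-m)K_{m+n}.\tag{3}$$
This is the stated relation for the $L_m$.

**Step 2: conjugating $t$ to zero.** Let $E=\sum_i ip_i\partial_i$ be the degree operator. The formula for $D$ gives $[D,p_1]=\sum_{m\ge1}p_ma_{m-1}$ and
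$$C_t:=\sum_{m\ge1}p_mK_m=\alpha(E-2\hbar D)-x\big(p_1+(t-1)\hbar[D,p_1]\big).$$
Define $\Omega J_\lambda=w_\lambda J_\lambda$. This operator commutes with $E$ and $D$.

By (J1) and (J2), the operator $p_1+(t-1)\hbar[D,p_1]$ acts on the Jack basis as $p_1$ does, with an extra factor $1+(t-1)\hbar c$ when the added box has content $c$. If that box takes $\mu$ to $\lambda$, then
$$\big(1+(t-1)\hbar c\big)\,w_\mu=w_\lambda\,(1-\hbar c).$$
Hence $C_t\Omega=\Omega C_0$.

On $e^{xp_1/\alpha}$, the operator $a_1$ acts as $x$ and $a_2,a_3,\dots$ act as $0$. So at $t=0$ every $K_m$ kills this exponential: $K_1$ acts as $x-x$, $K_2$ as $\hbar x^2-\hbar x^2$, and the others vanish term by term. By (J3), $Z=\Omega e^{xp_1/\alpha}$. Therefore
$$C_tZ=\Omega C_0e^{xp_1/\alpha}=0.\tag{4}$$

**Step 3: the Poincaré lemma.** Put $R_m=K_mZ$. By (3) and (4),
$$K_mR_n-K_nR_m=\alpha\hbar(n-m)R_{m+n},\qquad\sum_mp_mR_m=0 .$$
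Suppose the $R_m$ are not all zero. Let $d$ be the least total degree in $(x,\hbar)$ that occurs in any of them, and let $r_m$ be the part of $R_m$ of that degree. Only finitely many $r_m$ are nonzero, since $x^m$ divides $R_m$.

As $K_m\equiv a_m$ modulo $(x,\hbar)$, the two equations give $a_mr_n=a_nr_m$ and $\sum_mp_mr_m=0$. Thus
$$0=a_n\sum_mp_mr_m=\alpha n\,r_n+\sum_mp_ma_mr_n=\alpha(n+E)\,r_n .$$
The operator $n+E$ is injective, so every $r_n$ is zero, a contradiction. Hence $L_mZ=0$ for all $m$.

Finally, any solution $\sum_k x^k\Phi_k$ as in the statement is killed by $C_t$. So
$$\alpha(k-2\hbar D)\Phi_k=\big(p_1+(t-1)\hbar[D,p_1]\big)\Phi_{k-1},$$
which determines $\Phi_k$ for $k\ge1$. ∎

## 4. Proof of B2 and B3

For a series $\Phi$, write $\Phi[\mu]$ for the value of $a_{\mu_1}\cdots a_{\mu_n}\Phi$ at $p=0$, $x=1$. It is zero if a part of $\mu$ is $0$. Applying $\prod_{s\in S}a_{\mu_s}$ to $K_{\mu_1}Z=0$ gives
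$$\begin{aligned}Z[\mu]=\delta_{\mu_1,1}Z[\mu_S]+\hbar\Big(&\sum_{i+j=\mu_1}Z[i,j,\mu_S]+b(\mu_1-1)Z[\mu]\\
&+\alpha\sum_{s\in S}\mu_sZ[\mu_1+\mu_s,\mu_{S\setminus s}]+(t-1)Z[\mu_1-1,\mu_S]\Big),\end{aligned}\tag{5}$$
where $i,j\ge1$.

**Part 2.** Let $F=\log Z$. By definition,
$$F[\mu]=\mu_1\cdots\mu_n\sum_g\hbar^{|\mu|+2g-2+n}H_{g,n}(\mu).\tag{6}$$
Divide $K_{\mu_1}Z=0$ by $Z$ before differentiating, and use $Z^{-1}a_ia_jZ=a_ia_jF+(a_iF)(a_jF)$. This gives (5) with $F$ in place of $Z$ and two changes. The first term becomes $\delta_{\mu,(1)}$, and $\sum_{I\sqcup I'=S}F[i,\mu_I]F[j,\mu_{I'}]$ is added to $F[i,j,\mu_S]$.

Substitute (6), divide by $\mu_2\cdots\mu_n$, and compare powers of $\hbar$. The result is B2. Induction on the total degree in $(x,\hbar)$ then also shows that $H_{g,n}=0$ for $g<0$.

**Part 3.** Let
$$h(\mathfrak m)=\sum_\tau\hbar^{|\tau|}b^{\operatorname{flip}(\tau)}t^{\operatorname{hive}(\tau)},$$
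summed over all monotone factorisations of $\mathfrak m\in\mathcal P_k$. Those that do not involve $2k-1$ contribute $h^\circ(\mathfrak m)$. Any other one ends with some $(i\ \ 2k-1)$. Deleting this transposition leaves an arbitrary monotone factorisation of $\mathfrak m^i$. The hive number drops by one exactly when what is left does not involve $2k-1$. Hence
$$h(\mathfrak m)=h^\circ(\mathfrak m)+\hbar\sum_{i=1}^{2k-2}\omega_i\big(h(\mathfrak m^i)+(t-1)h^\circ(\mathfrak m^i)\big),\tag{7}$$
where $\omega_i=1$ if $i$ and $2k-1$ have the same charge in $\Gamma(\mathfrak m)$, and $\omega_i=b$ otherwise. Together with $h(\emptyset)=1$, this determines $h$, by induction on $k$ and on the power of $\hbar$.

We check that $\mathfrak m\mapsto Z[\operatorname{type}\mathfrak m]$ also satisfies (7). Write the cycle of $\Gamma(\mathfrak m)$ through $2k-1$ as $q_0,q_1,\dots,q_{2\mu_1-1}$, with $q_0=2k-1$ and $q_{2\mu_1-1}=2k$. There are three kinds of $i$.

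- **Cut:** $i=q_{2j}$ with $0<j<\mu_1$. Then $\omega_i=1$ and $q_1,\dots,q_{2j}$ split off as a cycle, so $\mathfrak m^i$ has type $(j,\mu_1-j,\mu_S)$.
- **Flip:** $i=q_{2j-1}$ with $0<j<\mu_1$. Then $\omega_i=b$ and the arc $q_1,\dots,q_{2j-2}$ is reversed, so $\mathfrak m^i$ has type $\mu$.
- **Join:** $i$ lies on another cycle, of length $2\mu_s$. Then the two cycles merge. Half of these $i$ have each charge, so their weights sum to $\alpha\mu_s$.

The term $h^\circ(\mathfrak m)$ occurs only when $\mu_1=1$, and gives type $\mu_S$. The term $h^\circ(\mathfrak m^i)$ occurs only for the cut $j=\mu_1-1$, and gives type $(\mu_1-1,\mu_S)$. So (7) becomes exactly (5), and
$$h(\mathfrak m)=Z[\operatorname{type}\mathfrak m].\tag{8}$$

It remains to pass to the sum $h^c$ over connected factorisations. The orbits of $\langle\iota,\tau_1,\dots,\tau_r\rangle$ are unions of cycles of $\Gamma(\mathfrak m)$, because $\mathfrak m=\tau_r\cdots\tau_1\mathfrak e_k$. Restrict $\tau$ to each orbit and relabel the orbit in increasing order, which preserves parity and charges. This gives one connected monotone factorisation per orbit.

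Conversely, such factorisations merge into a monotone sequence in exactly one way, since different orbits have different $v_s$. Length, hive and flip all add. Summing over set partitions $\pi$ of the $n$ cycles, we obtain
$$h(\mathfrak m)=\sum_\pi\prod_{I\in\pi}h^c(\mathfrak m|_I),\qquad Z[\mu]=\sum_\pi\prod_{I\in\pi}F[\mu_I],$$
where the second formula comes from differentiating $Z=e^F$. By (8) and induction on $n$, $h^c(\mathfrak m)=F[\mu]$. With (6), this is B3. ∎

## 5. Complement: the constraints say $A^2=A$ and $\operatorname{tr}A=M$

This section is not used above. It gives a second proof that $L_mZ=0$, parallel to §2. It quotes more classical theory, but needs neither (3) nor (4). For other uses of Dunkl operators in the differential equations of Jack hypergeometric series, see Liu [L].

Put $p_m=y_1^m+\dots+y_N^m$, so that $p_0=N$. Let $s_{ij}$ exchange $y_i$ and $y_j$, and define the Dunkl operators
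$$Y_i=\alpha\frac{\partial}{\partial y_i}+\sum_{j\ne i}\frac{1}{y_i-y_j}(1-s_{ij}).$$
We quote the following facts, over $\mathbb Q(\alpha)$.

- The $Y_i$ commute, and the pairing $(f,g)=f(Y)g\,|_{y=0}$ is nondegenerate and $S_N$-invariant [Du].
- The $J_\lambda$ with at most $N$ rows are orthogonal for this pairing [BF], [OO, §4].
- $J_\lambda(1^n)=\prod_{\square\in\lambda}(n+c(\square))$ [S].

Take integers $0<M<N$ and set $\hbar=-1/N$, $t=1-N/M$, $x=M/N$. In degrees at most $N$, the series $Z$ becomes
$$\widetilde Z=\sum_{\lambda\text{ with at most }N\text{ rows}}\frac{J_\lambda(1^M)}{J_\lambda(1^N)}\frac{J_\lambda}{j_\lambda}.$$
Since $Y_ie^{p_1/\alpha}=e^{p_1/\alpha}$, orthogonality and (J3) give $(J_\lambda,J_\lambda)/j_\lambda=J_\lambda(1^N)$. Hence $(J_\lambda,\widetilde Z)=J_\lambda(1^M)$.

By $S_N$-invariance, $(f,\widetilde Z)$ is therefore, for every polynomial $f$, the mean of $f$ over the $0/1$ vectors with $M$ ones. On these vectors $\sum_i y_i=M$ and $y_1^2=y_1$. By nondegeneracy,
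$$\Big(\sum_iY_i-M\Big)\widetilde Z=0,\qquad (Y_1^2-Y_1)\widetilde Z=0 .$$

For symmetric $g$, the definition of $Y_1$ gives
$$Y_1(y_1^rg)=\sum_{m\ge1}y_1^{r+m-1}a_mg+\Big(br\,y_1^{r-1}+\sum_{s=0}^{r-1}p_s\,y_1^{r-1-s}\Big)g .$$
So on symmetric polynomials
$$\sum_iY_i-M=NK_1,\qquad Y_1^2-Y_1=N\sum_{m\ge2}y_1^{m-2}K_m .$$
The elements $y_1,p_1,\dots,p_{N-1}$ are algebraically independent. Thus the part of $K_mZ$ of degree $d$ in $p$ vanishes whenever $0<M<N$ and $N>d+m$. That part is $x^{d+m}$ times a polynomial in $p$ whose coefficients are rational in $\hbar$ and $t$. It therefore vanishes identically. ∎
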